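\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introA}{Theorem \ref{thm:product}}
\newtheorem*{introB}{Theorem \ref{thm:multiview}}
\newtheorem*{introC}{Theorem \ref{thm:lines}}
\newtheorem*{introD}{Theorem \ref{thm:angular}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ED}{\mathrm{EDdegree}}
\newcommand{\pt}{\mathrm{pt}}

\title{The Euclidean Distance Degree of Line Multiview Varieties}
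\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C17, 14M15, 14N10, 68T45, 90C26}

\begin{document}

\begin{abstract}
We prove that the Euclidean Distance degree of the line multiview variety of $n\ge4$ general cameras is $\frac{27}{4}n^4-27n^3+\frac{121}{4}n^2-13n+6$, as conjectured by Duff and Rydell. For three cameras it is $56$. We also compute the degree for the angular distance, which had been studied numerically by Breiding, Rydell, Shehu and Torres. The main tool is a formula for the multiview variety anchored at an arbitrary, possibly singular, variety $Y$. It pairs the Chern-Mather class of $Y$ with the $n$-th power of a class attached to a single camera.
\end{abstract}

\maketitle

\section{Introduction}

Let $\GG$ be the Grassmannian of lines in $\PP^3$. A pinhole camera is a $3\times4$ matrix of rank three. It sends each line that misses its center to a line of the image plane, that is, to a point of a dual $\PP^2$. Thus $n$ cameras define a rational map $\GG\dashrightarrow(\PP^2)^n$. The closure $\cL_n$ of its image is the \emph{line multiview variety} of \cite{BRST}. Measured images of a line do not lie exactly on $\cL_n$. To recover the line, one takes the standard chart $\C^2$ in each factor and looks for the point of $\cL_n\cap\C^{2n}$ nearest to the data. The number of complex critical points of this problem, for general data, is the \emph{Euclidean Distance degree} (ED degree) of \cite{DHOST}.

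For comparison, consider images of points instead of lines. In this case the ED degree for general cameras is
\begin{equation}\label{eq:MRW}
\tfrac92n^3-\tfrac{21}2n^2+8n-4\,.
\end{equation}
This was conjectured in \cite{DHOST} and proved by Maxim, Rodriguez and Wang \cite{MRW} through a computation of Euler characteristics. Earlier, Harris and Lowengrub \cite{HL} had found the Chern-Mather class of the point multiview variety. From it they obtained the larger value $6n^3-15n^2+11n-4$, which does not take into account the special position of the variety with respect to the metric.

Duff and Rydell \cite{DR} catalogued the multiview varieties of points, lines and planes in dimension at most three. They included the \emph{anchored} ones, in which the object is constrained to move in a subvariety of the Grassmannian, and they conjectured the ED degrees of all of them \cite[Section 7]{DR}. Besides \eqref{eq:MRW}, formulas have been proved for points on a line and lines through a point by Rydell, Shehu and Torres \cite{RST}, for rational curves by Finkel and Rodriguez \cite{FR}, and for points on a plane by Hrub\'y and Shehu \cite{HS}. These anchored varieties have dimension at most two. To our knowledge, the fourfold $\cL_n$ has so far been treated only by numerical and symbolic experiments.

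We now describe our results section by section.

In Section 2 we attach a class to a rational function by compactifying the graph of its differential.

In Section 3 we count the critical points of a sum of such functions. Here $c^M$ is the Chern-Mather class and $h_i$ is the hyperplane class of the $i$-th factor.

\begin{introA}
Let $X\subset(\PP^r)^n$ be irreducible of dimension $d$. For general $g\in\mathrm{GL}_{r+1}^n$,
\[
\ED(gX\cap\C^{rn})=(-1)^d\int c^M(X)\prod_{i=1}^n\frac1{(1+h_i)(1+2h_i)}\,.
\]
\end{introA}

For $n=1$ this is the formula of Catanese and Trifogli \cite{CT}, in the form given to it by Aluffi \cite{Alu} for singular varieties.

In Section 4 we pass to the multiview variety $\cL_n^Y$ anchored at a subvariety $Y$ of a Grassmannian.

\begin{introB}
Let the images lie in a projective space or in $\GG$. There is a class $\Sigma$, depending only on the size of the cameras and on the dimension of the objects, such that for every irreducible $Y$ and for $n$ general cameras, with $n$ above an explicit bound,
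\[
\ED(\cL_n^Y)=(-1)^{\dim Y}\int c^M(Y)\,\Sigma^n\,.
\]
\end{introB}

This explains why the answers are polynomials in $n$. It applies to every multiview variety in the catalogue of \cite{DR} as soon as $n\ge5$. We do not treat the resectioning varieties that also appear there.

In Section 5 we compute $\Sigma$ for points in any dimension, and we recover \eqref{eq:MRW}. In Section 6 we compute it for lines, and we prove the conjectured formula for $\cL_n$.

\begin{introC}
For $n\ge4$ general pinhole cameras,
\[
\ED(\cL_n)=\tfrac{27}4n^4-27n^3+\tfrac{121}4n^2-13n+6\,.
\]
For three general cameras the ED degree is $56$, one less than the value of this polynomial.
\end{introC}

Section 7 concerns the angular distance between image lines. Its ED degree was introduced in \cite[Section 5]{BRST}, where numerical lower bounds were found for a few values of $n$.

\begin{introD}
For $n\ge5$ general pinhole cameras the angular ED degree of $\cL_n$ is
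\[
\tfrac{64}3n^4-\tfrac{328}3n^3+\tfrac{1075}6n^2-\tfrac{601}6n+6\,.
\]
For four general cameras it is $934$, two less than the value of this polynomial.
\end{introD}

\section{Definitions and first examples}

We work over $\C$. The tangent and cotangent bundles of a smooth variety $W$ are $\Theta_W$ and $\Omega_W$. The symbol $\int$ denotes the degree of the zero-dimensional part of a Chow class.

Let $X\subset W$ be irreducible. Its \emph{Nash blow-up} $\nu\colon\hat X\to X$ is the closure of the set of pairs $(x,\Theta_{X,x})$ with $x\in X_{\mathrm{sm}}$. It carries a tautological subbundle $\cN\subset\nu^*\Theta_W$, and $c^M(X)=\nu_*(c(\cN)\cap[\hat X])$. The same class is obtained from any proper birational $X'\to X$ with a subbundle of $\Theta_W|_{X'}$ that agrees generically with $\Theta_X$, because such an $X'$ maps birationally to $\hat X$.

For $u\in\C^D$ put $d_u(x)=\sum_j(x_j-u_j)^2$. The ED degree of an irreducible $X\subset\C^D$ is the number of critical points of $d_u$ on $X_{\mathrm{sm}}$ for general $u$. The next lemma is essentially \cite[Theorem 4.1]{DHOST}.

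\begin{lemma}\label{lem:general u}
Let $X\subset\C^D$ be irreducible and let $X'\subsetneq X$ be closed. For general $u$, the differential of $d_u$ vanishes on $\cN$ at finitely many points of $\hat X$. They lie over $X_{\mathrm{sm}}\setminus X'$ and are nondegenerate critical points.
\end{lemma}
\begin{proof}
The pairs $(\hat x,u)$ with $u-\nu(\hat x)\perp\cN_{\hat x}$ form an affine bundle over $\hat X$ of total dimension $D$. Its part over $X_{\mathrm{sing}}\cup X'$ has smaller dimension, so it does not dominate $\C^D$. Apply generic smoothness to the remaining part.
\end{proof}

From now on $T$ is a projective variety on which a connected linear algebraic group $\mathsf G$ acts transitively.

\begin{definition}\label{def:model}
A \emph{model} of a rational function $f$ on $T$ consists of a birational morphism $b\colon B\to T$ from an irreducible projective variety, a line bundle $\Lambda$ on $B$, and sections $\omega$ of $b^*\Omega_T\otimes\Lambda$ and $\tau$ of $\Lambda$, with the following properties.
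\begin{enumerate}
\item The sections $\omega$ and $\tau$ have no common zero, and $\omega=\tau\,df$ on a dense open set.
\item There is a finite set $\mathcal S$ of smooth locally closed subvarieties of $T$ such that, whenever $\tau(p)=0$, the covector $\omega(p)$ is conormal to some $S\in\mathcal S$ passing through $b(p)$.
\end{enumerate}
The \emph{class} of the model is $\sigma=b_*\big((1+c_1(\Lambda))^{-1}\cap[B]\big)$.
\end{definition}

The two basic examples are computed by the following lemma.

\begin{lemma}\label{lem:blowup}
Let $\lambda$ and $q$ be sections of line bundles of classes $h$ and $2h$ on a smooth variety. Assume that their common zero scheme is smooth of codimension two, or empty. Let $b$ be its blow-up, with exceptional divisor $E$. Then every power series $\phi$ satisfies
\[
b_*\phi(h,E)=2\phi(h,h)-\phi(h,2h)\,.
\]
\end{lemma}
\begin{proof}
Dividing $\lambda$ and $q$ by the equation of $E$ gives two sections with no common zero, so $(h-E)(2h-E)=0$. Write $\phi\equiv\phi_0(h)+\phi_1(h)E$ modulo this relation. Since $b_*E=0$, both sides equal $\phi_0(h)$.
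\end{proof}

\begin{example}[The distance in an affine chart]\label{ex:affine}
On $T=\PP^r$ the function $d_u$ is $q/x_0^2$, where $q=\sum_{j\ge1}(x_j-u_jx_0)^2$. Its differential is $(x_0\,dq-2q\,dx_0)/x_0^3$. The set $Q=\{x_0=q=0\}$ is the isotropic quadric at infinity, and $dx_0,dq$ are independent along it. Let $B$ be the blow-up of $Q$, let $e$ be the equation of $E$, and put
\[
\Lambda=\cO(3h-E),\qquad \omega=\frac{x_0}e\,dq-2\,\frac qe\,dx_0,\qquad\tau=\frac{x_0^3}e\,.
\]
The section $\tau$ vanishes exactly over the hyperplane $\{x_0=0\}$. On $E$ the covector $\omega$ is nonzero and conormal to $Q$. At the other zeros of $\tau$ it is nonzero and conormal to the hyperplane. So we have a model, and Lemma \ref{lem:blowup} gives its class:
\[
\sigma_{\PP^r}=\frac2{1+2h}-\frac1{1+h}=\frac1{(1+h)(1+2h)}\,.
\]
\end{example}

\begin{example}[The angular distance]\label{ex:angular}
On $T=\PP^2$, with coordinates $y$, let $q=y\cdot y$ and $\lambda=u\cdot y$, where $u\cdot u\ne0$. Let $f=\lambda^2/q$. Blow up the two points $\lambda=q=0$ and write $\lambda=e\lambda'$, $q=eq'$. Put
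\[
\Lambda=\cO(4h-2E),\qquad\omega=2\lambda'q'\,d\lambda-\lambda'^2\,dq,\qquad\tau=q'^2\,.
\]
Where $\tau=0$ we have $\lambda'\neq0$, so $\omega$ is nonzero and conormal to the conic $\{q=0\}$. The class of this model is
\[
\sigma_{\mathrm{ang}}=\frac2{1+2h}-1=1-4h+8h^2\,.
\]
\end{example}

Finally we fix notation for $\GG\subset\PP^5$. Let $H$ be the hyperplane class. Let $\alpha$, $\beta$, $\gamma$ be the classes of the lines through a point, in a plane, and in a pencil. Then
\[
H^2=\alpha+\beta,\qquad H\alpha=H\beta=\gamma,\qquad H\gamma=\alpha^2=\beta^2=\pt,\qquad\alpha\beta=0\,,
\]
\begin{equation}\label{eq:cG}
c(\Theta_\GG)=\frac{(1+H)^6}{1+2H}=1+4H+7H^2+12\gamma+6\,\pt\,.
\end{equation}

\section{The ED degree in a product of homogeneous varieties}

We use Kleiman's theorem \cite{Kle} in the following form. Let $X\to T$ and $B\to T$ be morphisms from irreducible varieties, and compose one of them with a general element of $\mathsf G$. Then $X\times_TB$ is empty or has pure dimension $\dim X+\dim B-\dim T$. If $X$ and $B$ are smooth, the two maps are transversal.

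We also use that every variety $X$ has a finite Whitney stratification by smooth locally closed subvarieties \cite{Whi}. By condition (a), for each $\hat x\in\hat X$ the space $\cN_{\hat x}$ contains the tangent space at $\nu(\hat x)$ of the stratum through that point.

All the conditions that we impose on group elements, cameras and data are constructible. Hence the order in which we choose them to be general does not matter.

\begin{lemma}\label{lem:fiber}
Let $\varphi\colon X\to T$ and $b\colon B\to T$ be morphisms from irreducible projective varieties, with $b$ birational. Compose one of them with a general element of $\mathsf G$. Then $Z=X\times_TB$ is irreducible, generically reduced and birational to $X$. If $\kappa$ and $\mu$ are polynomials in Chern classes of bundles on $X$ and $B$ respectively, then
\[
\int_Z\kappa\mu=\int_X\kappa\cdot\varphi^*b_*(\mu\cap[B])\,.
\]
\end{lemma}
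\begin{proof}
Let $U\subset T$ be a dense open set over which $b$ is an isomorphism. By Kleiman's theorem, $\varphi^{-1}(U)$ is nonempty and the part of $Z$ over $T\setminus U$ has dimension less than $\dim X$. Since $T$ is smooth, every component of $Z$ has dimension at least $\dim X$. So $\varphi^{-1}(U)$ is dense in $Z$, which proves the first claim.

It follows that $[Z]$ is the refined pull-back of $[X]\times[B]$ by the diagonal of $T$. Refined pull-backs commute with proper push-forwards and with Chern classes \cite[Theorem 6.2, Proposition 6.3]{Ful}, and $\mathsf G$ acts trivially on the Chow ring of $T$. This gives the formula.
\end{proof}

Now let $X$ be an irreducible $d$-dimensional subvariety of a smooth projective variety $W$, and let $\varphi\colon W\to T^n$ be a morphism. Fix models $(B_i,\Lambda_i,\omega_i,\tau_i)$ of functions $f_1,\dots,f_n$ on $T$, with classes $\sigma_i$. Replace $\varphi$ by $g\varphi$ with $g\in\mathsf G^n$ general. Let
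\[
Z=\hat X\times_{T^n}(B_1\times\dots\times B_n)\,,
\]
with its reduced structure, and let $Z^\circ=\{\tau_1\cdots\tau_n\neq0\}$. Through $d\varphi$, each $\omega_i$ defines a section of $\cN^*\otimes\Lambda_i$ on $Z$. So
\[
\theta=\sum_{i=1}^n\omega_i/\tau_i
\]
is a section of $\cN^*$ on $Z^\circ$, which extends the differential of $\sum f_i$ along $X$.

\begin{proposition}\label{pro:count}
Suppose that $\theta$ has finitely many zeros, all of them simple and at smooth points of $Z^\circ$. Then their number is
\[
(-1)^d\int c^M(X)\cdot\varphi^*(\sigma_1\times\dots\times\sigma_n)\,.
\]
\end{proposition}
\begin{proof}
Let $P\to Z$ be the bundle of lines in $\bigoplus\Lambda_i^{-1}$. Let $s_i\colon\cO_P(-1)\to\Lambda_i^{-1}$ be the components of the tautological inclusion. The equations
\begin{equation}\label{eq:system}
\sum_is_i\omega_i=0,\qquad s_1\tau_1=\dots=s_n\tau_n
\end{equation}
define a section of $(\cN^*\oplus\cO^{n-1})\otimes\cO_P(1)$. The rank of this bundle is $d+n-1=\dim P$. Where the common value of the $s_i\tau_i$ is nonzero, the second group of equations cuts out a copy of $Z^\circ$, and the first equation becomes $\theta=0$.

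We claim that the common value is nonzero at every solution. We argue by Whitney transversality, as is done for a single isotropic quadric in \cite[Sections 4 and 6]{OS}. Suppose that the value is zero, and let $I=\{i: s_i\ne0\}$, which is nonempty. For $i\in I$ we have $\tau_i=0$, so $\omega_i$ is a nonzero covector conormal to some $S_i$ as in Definition \ref{def:model}(2). Hence $\eta=\sum_{i\in I}s_i\omega_i$ is a nonzero covector on $T^n$ that is conormal to
\[
S=\prod_{i\in I}S_i\times\prod_{i\notin I}T\,.
\]
By \eqref{eq:system} it vanishes on $d\varphi(\cN)$. By condition (a) it therefore vanishes on the image of the tangent space of a Whitney stratum of $X$. Thus $\varphi$, restricted to that stratum, is not transversal to $S$. There are finitely many strata and finitely many $S$, so this contradicts Kleiman's theorem.

The number of zeros is therefore the degree of the top Chern class. Put $\zeta_i=c_1(\Lambda_i)$ and $\xi=c_1(\cO_P(1))$. The push-forward of $\xi^{n-1+j}$ to $Z$ is the part of degree $j$ of $\prod(1-\zeta_i)^{-1}$. So the number is
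\[
\int_P\sum_jc_j(\cN^*)\,\xi^{d+n-1-j}=\int_Z\frac{c(\cN^*)}{\prod(1-\zeta_i)}=(-1)^d\int_Z\frac{c(\cN)}{\prod(1+\zeta_i)}\,.
\]
We conclude by Lemma \ref{lem:fiber}, applied to $T^n$.
\end{proof}

\begin{theorem}\label{thm:product}
Let $X\subset(\PP^r)^n$ be irreducible of dimension $d$. For general $g\in\mathrm{GL}_{r+1}^n$,
\[
\ED(gX\cap\C^{rn})=(-1)^d\int c^M(X)\prod_{i=1}^n\frac1{(1+h_i)(1+2h_i)}\,.
\]
\end{theorem}
\begin{proof}
Take $W=(\PP^r)^n$ and the models of Example \ref{ex:affine}. Then $Z^\circ$ is the Nash blow-up of $gX\cap\C^{rn}$ and $\theta$ is the differential of $d_u$. Apply Lemma \ref{lem:general u} and Proposition \ref{pro:count}.
\end{proof}

We need the same result for $\GG=\{x_0x_5=x_1x_4-x_2x_3\}$, with the distance induced from the chart $\C^5=\{x_0=1\}$. Only the smaller group $\mathrm{GL}_4$ is available here, and a correction term appears.

\begin{proposition}\label{pro:grass}
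Theorem \ref{thm:product} holds for $X\subset\GG^n$ and general $g\in\mathrm{GL}_4^n$, with each factor of the product replaced by
\[
\sigma_\GG=\frac1{(1+H)(1+2H)}-5\,\pt\,.
\]
\end{proposition}
\begin{proof}
We construct a model of $f=d_u|_\GG$, for general $u$, in which $\tau$ vanishes exactly over $\{x_0=0\}$. After an orthogonal change of $x_1,\dots,x_4$, the equation of $\GG$ is $2x_0x_5=y\cdot y-z\cdot z$ with $y,z\in\C^2$. The section $\GG\cap\{x_0=0\}$ is singular only at its vertex $x_0=y=z=0$. The scheme $\GG\cap Q$ is singular only at four points: two with $z=x_5=y\cdot y=0$ and two with $y=x_5=z\cdot z=0$. Let $F$ be the set of these five points.

Over $\GG\setminus F$ the construction of Example \ref{ex:affine} applies without change. To extend it, take the blow-up of $\GG$ along $\GG\cap Q$, and let $B$ be the closure of the graph of $[df:1]$ in the pull-back of $\PP(\Omega_\GG\oplus\cO)$. Let $\Lambda=\cO(1)$, with its tautological sections $\omega$ and $\tau$. Adding the points of $F$ to $\mathcal S$ gives a model.

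To see that $\tau$ vanishes over $F$, we check that $df$ is unbounded along every sequence tending to a point of $F$.

At the vertex set $x_5=1$. Then $(y,z)$ are local coordinates, $x_0$ is a quadratic form in them, and $f=q/x_0^2$ with $q(0)=1$. The derivative of $f$ along the Euler field is $(-4+o(1))/x_0^2$, which is unbounded.

At a point with $z=x_5=y\cdot y=0$, local coordinates are $x_0$ and $w=(z,x_5)$. We have $q=\kappa(w)+x_0\rho(x_0,w)$, where $\kappa=2z\cdot z+x_5^2$ is nondegenerate, and $\rho(0)\ne0$ for general $u$. Thus $f=\kappa/x_0^2+\rho/x_0$. If $\partial f/\partial w$ is bounded, then $w=O(x_0)$, and so $\partial f/\partial x_0=-\rho(0)/x_0^2+O(1/x_0)$ is unbounded. The other two points are treated in the same way.

By Lemma \ref{lem:blowup} on $\GG\setminus F$, the class of the model is $\frac1{(1+H)(1+2H)}+a\,\pt$ for some integer $a$. The proof of Theorem \ref{thm:product} now applies with this class. For $n=1$ and $X=\GG$ it gives, by \eqref{eq:cG},
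\[
\ED(\GG\cap\C^5)=10+a\,.
\]
On the other hand, write $u=(u',u'',u_5)$ and $t=x_5-u_5$. The critical equations are $(1+t)y=u'$ and $(1-t)z=u''$, so
\[
2(t+u_5)=\frac{u'\cdot u'}{(1+t)^2}-\frac{u''\cdot u''}{(1-t)^2}\,.
\]
This equation has five solutions. Hence $a=-5$.
\end{proof}

\section{The ED degree of a multiview variety}

Fix $0\le k<m\le N$. Let $M=\Gr(k,\PP^N)$ and $T=\Gr(k,\PP^m)$ be the Grassmannians of $k$-planes, which we regard as vector subspaces of dimension $k+1$. A \emph{camera} is a surjective linear map $C\colon\C^{N+1}\to\C^{m+1}$, and its \emph{center} is $\ker C$. Given cameras $C_1,\dots,C_n$ and an irreducible $Y\subset M$, the \emph{multiview variety anchored at $Y$} is the closure $\cL_n^Y\subset T^n$ of the image of $P\mapsto(C_1P,\dots,C_nP)$ on $Y$. Its ED degree is taken in the product of the standard charts for the Pl\"ucker coordinates.

The rational map defined by one camera is resolved by
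\[
\tilde M=\{(P,\Pi)\in M\times T:\ CP\subset\Pi\}\,.
\]
The projection $\rho\colon\tilde M\to T$ is a Grassmann bundle, so $\tilde M$ is smooth. The projection $\pi\colon\tilde M\to M$ is birational. For a class $\sigma$ on $T$ we define
\begin{equation}\label{eq:Sigma}
\Sigma(\sigma)=\pi_*\left(\frac{c(\Theta_{\tilde M})}{c(\pi^*\Theta_M)}\cdot\rho^*\sigma\right)\,.
\end{equation}
For $n$ cameras let $W=\tilde M_1\times_M\dots\times_M\tilde M_n$, with projections $p\colon W\to M$ and $\varphi\colon W\to T^n$.

The next result is a Chern-Mather version of the product formula for transversal intersections; compare \cite{Sch}. We give a direct proof.

\begin{proposition}\label{pro:mather}
For general cameras, $W$ is smooth and irreducible, $X=p^{-1}(Y)$ is irreducible, and $\varphi(X)=\cL_n^Y$. Moreover, for every class $\sigma$ on $T$,
\[
\int c^M(X)\cdot\varphi^*(\sigma\times\dots\times\sigma)=\int c^M(Y)\,\Sigma(\sigma)^n\,.
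\]
\end{proposition}
\begin{proof}
Composing the $C_i$ on the right with elements of $\mathrm{GL}_{N+1}$ translates the birational map $\prod\pi_i\colon\prod\tilde M_i\to M^n$. By Kleiman's theorem this map is transversal to the diagonal, and to the diagonal image of each Whitney stratum of $Y$. Hence $W$ is smooth, $p$ is transversal to each stratum, and
\[
\frac{c(\Theta_W)}{c(\Theta_M)}=\prod_{i=1}^n\frac{c(\Theta_{\tilde M_i})}{c(\Theta_M)}\,.
\]
By Lemma \ref{lem:fiber}, $W$ and $X'=\hat Y\times_{M^n}\prod\tilde M_i$ are irreducible. So $X$ is irreducible and $X'\to X$ is birational. The points at which $P$ misses all the centers are dense in $X$, whence $\varphi(X)=\cL_n^Y$.

Let $\cN$ be the Nash bundle of $Y$. By condition (a) and transversality, the map $\Theta_W\to\Theta_M/\cN$ of bundles on $X'$ is surjective. Its kernel $\cN'$ agrees generically with $\Theta_X$, so it computes $c^M(X)$. We have
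\[
c(\cN')=c(\cN)\prod_i\frac{c(\Theta_{\tilde M_i})}{c(\Theta_M)}\,,
\]
and the formula follows from Lemma \ref{lem:fiber}.
\end{proof}

\begin{lemma}\label{lem:embedding}
Let $d=\dim Y$. Assume that $m=N$, or that
\begin{equation}\label{eq:bound}
n(m-k)>\min\{d+N-k-1,\ (k+2)(N-k-1)\}\,.
\end{equation}
Then for general cameras $\varphi\colon X\to\cL_n^Y$ is an isomorphism.
\end{lemma}
\begin{proof}
At a point $(P,\Pi_1,\dots,\Pi_n)$ of $W$, let $R=\bigcap C_i^{-1}(\Pi_i)\supset P$. If $R=P$, then the point is alone in its fiber of $\varphi$. Moreover $d\varphi$ is injective there, since its kernel is $\mathrm{Hom}(P,R/P)$. As $X$ is projective, it suffices to show that $R=P$ on $X$.

Otherwise some $(k+1)$-plane $P'$ with $P\subset P'\subset R$ meets all the centers. This is impossible if $m=N$. In general, meeting a fixed $P'$ is a condition of codimension $m-k$ on the center of a camera. The $(k+1)$-planes containing an element of $Y$ form a family whose dimension is at most the right-hand side of \eqref{eq:bound}. So no such $P'$ exists for general cameras.
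\end{proof}

\begin{theorem}\label{thm:multiview}
Assume that $T$ is a projective space or $\GG$, and let $\Sigma=\Sigma(\sigma_T)$, with $\sigma_T$ as in Example \ref{ex:affine} or Proposition \ref{pro:grass}. Let $Y\subset M$ be irreducible of dimension $d$. If $m=N$ or \eqref{eq:bound} holds, then for general cameras
\[
\ED(\cL_n^Y)=(-1)^d\int c^M(Y)\,\Sigma^n\,.
\]
In particular, in this range the ED degree is a polynomial in $n$ of degree at most $d$.
\end{theorem}
\begin{proof}
Composing the cameras on the left with $g\in\mathrm{GL}_{m+1}^n$ replaces $\cL_n^Y$ by $g\cL_n^Y$. So Theorem \ref{thm:product} or Proposition \ref{pro:grass} applies to general cameras. The integral appearing there is evaluated by Lemma \ref{lem:embedding} and Proposition \ref{pro:mather}. Finally, $\delta=\Sigma-1$ has positive codimension and $\Sigma^n=\sum_j\binom nj\delta^j$.
\end{proof}

\section{The case of points}

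Let $k=0$, and let $H$ and $h$ be the hyperplane classes of $M=\PP^N$ and $T=\PP^m$.

\begin{proposition}
For points we have
\[
\Sigma=\frac1{(1+H)(1+2H)}+\frac{(-1)^mH^{m+1}(3+2H)}{(1+H)^{m+1}(1+2H)}\,.
\]
\end{proposition}
\begin{proof}
The normal bundle of $\tilde M$ in $\PP^N\times\PP^m$ is $\cO(H)^{m+1}/\cO(H-h)$. So the ratio of Chern classes in \eqref{eq:Sigma} is $(1+h)^{m+1}(1+H-h)/(1+H)^{m+1}$. Moreover $\pi_*h^j=H^j$ for $j\le m$, and $h^{m+1}=0$. Writing $(1+h)^m/(1+2h)=\sum\psi_jh^j$, we get
\[
(1+H)^{m+1}\Sigma=(1+H)\sum_{j\le m}\psi_jH^j-H\sum_{j<m}\psi_jH^j=\sum_{j\le m}\psi_jH^j+\psi_mH^{m+1}\,.
\]
The formula follows because $\psi_{m+j}=(-1)^m(-2)^j$ for $j\ge0$.
\end{proof}

\begin{example}
For $Y=\PP^3$ we have $c^M(Y)=(1+H)^4$, and Theorem \ref{thm:multiview} gives the following values. The middle row is \eqref{eq:MRW}, and the first row is the case of radial cameras.
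\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|c}
m&\Sigma&\text{ED degree}&\text{range}\\\hline
1&1-3H+4H^2-5H^3&\frac92n^3-\frac{39}2n^2+22n-4&n\ge5\\
2&1-3H+7H^2-12H^3&\frac92n^3-\frac{21}2n^2+8n-4&n\ge3\\
3&1-3H+7H^2-15H^3&\frac92n^3-\frac{21}2n^2+11n-4&n\ge1
\end{array}
\]
\end{example}

\section{The case of lines}

Consider pinhole cameras acting on lines, so that $(N,m,k)=(3,2,1)$ and $M=\GG$. Let $o_i$ be the center of $C_i$. We identify the $i$-th copy of $T=\PP^2$ with the set of planes through $o_i$. A point of $W$ is then a tuple $(L,a_1,\dots,a_n)$, where $L$ is a line and $a_i$ is a nonzero linear form, up to scale, vanishing on $L$ and on $o_i$. Condition \eqref{eq:bound} holds for every $Y$ when $n\ge4$.

\begin{lemma}\label{lem:Sigma lines}
For pinhole cameras,
\[
\Sigma(1)=1+\alpha-\gamma,\qquad\Sigma(h)=H-\alpha+\gamma,\qquad\Sigma(h^2)=\beta-\gamma\,.
\]
\end{lemma}
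\begin{proof}
The flags consisting of a line in a plane form a $\PP^1$-bundle over $\GG$, whose relative tangent bundle has class $2h-H$. Inside it, $\tilde M$ is a smooth divisor of class $h$. Since $h^3=0$ on $\tilde M$, the ratio in \eqref{eq:Sigma} is
\[
\frac{1+2h-H}{1+h}=(1-H)+(1+H)h-(1+H)h^2\,.
\]
Now use $\pi_*1=1$, $\pi_*h=H$ and $\pi_*h^2=\beta$.
\end{proof}

\begin{lemma}\label{lem:conormal}
Assume that the centers are general, and let $x=(L,a_1,\dots,a_n)\in W$. Identify the cotangent space of the $i$-th factor of $T^n$ at $a_i$ with $\ker a_i/o_i$. A covector $(\eta_1,\dots,\eta_n)$ vanishes on $d\varphi(\Theta_{W,x})$ if and only if there are vectors $v_i\in L$ with
\[
\eta_i=v_i\bmod o_i,\qquad\sum_iv_i\otimes a_i=0\,.
\]
\end{lemma}
\begin{proof}
The variety $W$ is cut out transversally in $\GG\times T^n$ by the equations $a_i|_L=0$. So its conormal space at $x$ consists of the differentials of the functions $\sum a_i(v_i)$ with $v_i\in L$. The component of such a differential in $\Omega_{\GG,L}=L\otimes(\C^4/L)^*$ is $\sum v_i\otimes a_i$. Its other components are the classes of the $v_i$.
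\end{proof}

\begin{theorem}\label{thm:lines}
For $n\ge4$ general pinhole cameras,
\[
\ED(\cL_n)=\tfrac{27}4n^4-27n^3+\tfrac{121}4n^2-13n+6\,.
\]
For three general cameras the ED degree is $56$.
\end{theorem}
\begin{proof}
We have $\sigma_{\PP^2}=1-3h+7h^2$. By Lemma \ref{lem:Sigma lines}, $\Sigma=1+\delta$ with
\begin{equation}\label{eq:delta}
\begin{aligned}
\delta&=-3H+4\alpha+7\beta-11\gamma,&\qquad\delta^2&=9H^2-66\gamma+131\,\pt,\\
\delta^3&=-54\gamma+297\,\pt,&\delta^4&=162\,\pt\,.
\end{aligned}
\end{equation}
Pairing with \eqref{eq:cG} gives
\begin{equation}\label{eq:quartic}
\int c(\Theta_\GG)\,\Sigma^n=6-3n-7\binom n2+81\binom n3+162\binom n4\,.
\end{equation}
This is the stated polynomial, so Theorem \ref{thm:multiview} settles the case $n\ge4$.

Let $n=3$, and let $\Pi=o_1\oplus o_2\oplus o_3$ be the plane through the centers. Let $\Xi\cong\PP^2$ be the set of points of $W$ at which all three forms $a_i$ define $\Pi$. The map $\varphi$ contracts $\Xi$ to a point, which lies in the chart $\C^6$ for general cameras. By the first paragraph of the proof of Lemma \ref{lem:embedding}, $\varphi$ is an isomorphism from $W\setminus\Xi$ onto the complement of this point in $\cL_3$, and $\ker d\varphi=\Theta_\Xi$ along $\Xi$.

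We apply Proposition \ref{pro:count} with $X=W$ and the models of Example \ref{ex:affine}. The zeros of $\theta$ are the critical points of $d_u\circ\varphi$. By Lemma \ref{lem:general u}, those outside $\Xi$ are simple and their number is $\ED(\cL_3)$.

The differential of $d_u$ at $\varphi(\Xi)$ is a general element $\eta$ of $\bigoplus\Pi/o_i$. Scale the forms so that $a_1=a_2=a_3$ on $\Xi$. By Lemma \ref{lem:conormal}, a line $L\in\Xi$ is critical if and only if it contains lifts $v_i$ of the $\eta_i$ with $v_1+v_2+v_3=0$. Since $\Pi$ is the direct sum of the $o_i$, there is exactly one triple of lifts with sum zero. For general $\eta$ it spans a two-dimensional space. So $\Xi$ contains exactly one critical point.

This point is nondegenerate. Indeed, $\ker d\varphi=\Theta_\Xi$ shows that the pull-backs of the covectors $\eta$ generate the conormal bundle of $\Xi$. Hence a general $\eta$ gives a section of this bundle with simple zeros. Let $J$ be its invertible Jacobian matrix at the zero. As $d_u\circ\varphi$ is constant on $\Xi$, its Hessian in normal and tangential coordinates is $\left(\begin{smallmatrix}*&J\\J^{\mathsf T}&0\end{smallmatrix}\right)$, which is invertible.

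By Propositions \ref{pro:count} and \ref{pro:mather}, the total number of zeros is the value $57$ of \eqref{eq:quartic} at $n=3$. Hence $\ED(\cL_3)=56$.
\end{proof}

The same computation covers the anchored line varieties, and also cameras of size $4\times4$.

\begin{theorem}
Let $Y_j\subset\GG$ be the variety of lines meeting $j$ pairwise disjoint lines, so that $Y_0=\GG$. For general cameras the ED degree of $\cL_n^{Y_j}$ is as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
j&3\times4\text{ cameras},\ n\ge4&4\times4\text{ cameras},\ n\ge1\\\hline
0&\frac{27}4n^4-27n^3+\frac{121}4n^2-13n+6&\frac{27}4n^4-\frac{27}2n^3+\frac{109}4n^2-\frac{43}2n+6\\
1&9n^3-21n^2+14n-6&9n^3-12n^2+15n-6\\
2&9n^2-10n+4&9n^2-7n+4\\
3&6n-2&6n-2
\end{array}
\]
\end{theorem}
The last row is due to Finkel and Rodriguez \cite{FR}.
\begin{proof}
The variety $Y_1$ is a quadric cone. On the blow-up of its vertex, the differential of its equation gives a surjection $\Theta_\GG\to\cO(H-E)$, whose kernel computes $c^M(Y_1)$. Here $E^3=2$ and $HE=0$, so
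\[
c^M(Y_1)=c(\Theta_\GG)\frac H{1+H}+2\,\pt=H+3H^2+8\gamma+6\,\pt\,.
\]
The varieties $Y_2$ and $Y_3$ are a smooth quadric surface and a smooth conic. Their Chern classes are $H^2+4\gamma+4\,\pt$ and $2\gamma+2\,\pt$.

For $3\times4$ cameras we pair these classes with \eqref{eq:delta}. For $4\times4$ cameras we have $\tilde M=M$ and $\Sigma=\sigma_\GG$, so
\[
\begin{aligned}
\delta&=-3H+7H^2-30\gamma+57\,\pt,&\qquad\delta^2&=9H^2-84\gamma+278\,\pt,\\
\delta^3&=-54\gamma+378\,\pt,&\delta^4&=162\,\pt\,.
\end{aligned}
\]
In both cases the table follows from Theorem \ref{thm:multiview}.
\end{proof}

\section{The angular distance}

We keep the notation of Section 6 and assume $n\ge4$. By Lemma \ref{lem:embedding}, $\cL_n\cong W$ is smooth. Let $\hat\cL_n\subset(\C^3\setminus0)^n$ be the set of tuples of vectors representing points of $\cL_n$. Following \cite[Section 5]{BRST}, the \emph{angular ED degree} is the number of critical points of $d_u$ on $\hat\cL_n$ for general $u\in(\C^3)^n$. For real unit vectors $u_i$, minimizing $d_u$ amounts to minimizing the sum of the squared sines of the angles between the $u_i$ and the image lines.

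\begin{theorem}\label{thm:angular}
For $n\ge5$ general pinhole cameras the angular ED degree of $\cL_n$ is
\[
\tfrac{64}3n^4-\tfrac{328}3n^3+\tfrac{1075}6n^2-\tfrac{601}6n+6\,.
\]
For four general cameras it is $934$.
\end{theorem}
\begin{proof}
We apply Proposition \ref{pro:count} with $X=W$ and the models of Example \ref{ex:angular} for the functions $f_i=(u_i\cdot y_i)^2/(y_i\cdot y_i)$. On $\{\tau_i\ne0\}$ put $t_i=\lambda_i'/q_i'$ and $\ell_i=t_iy_i$. This identifies $\{\tau_i\neq0\}$ with the set of pairs $([y_i],\ell_i)$ such that $\ell_i\in\C y_i$ and $y_i\cdot(u_i-\ell_i)=0$. We have
\[
\theta=\sum_i\eta_i,\qquad\eta_i=2t_i\,(u_i-\ell_i)\cdot dy_i\,.
\]
We sort the zeros of $\theta$ according to the set $I=\{i:t_i=0\}$.

\smallskip
\emph{Case $I=\emptyset$.} Since $d\ell_i=t_i\,dy_i+y_i\,dt_i$, these zeros are exactly the critical points of $d_u$ on $\hat\cL_n$. By Lemma \ref{lem:general u} they are nondegenerate and satisfy $y_i\cdot y_i\ne0$ for all $i$. Near such a point $Z=W$, and $d_u$ is a nondegenerate quadratic function of the $t_i$. Eliminating the $t_i$ leaves $u\cdot u-\sum f_i$ and preserves nondegeneracy. So these zeros are simple.

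\smallskip
\emph{Case $0<|I|<n$.} We show that this does not occur for general $u$. Put $s=n-|I|$. At such a zero, $\eta$ vanishes on $d\varphi(\Theta_{W,x})$ and $\eta_i=0$ for $i\in I$. We bound the dimension of the set of pairs $(x,\eta)$ with these two properties.

By Lemma \ref{lem:conormal}, $\eta$ comes from vectors $v_i\in L$ with $\sum v_i\otimes a_i=0$ and $v_i\in o_i$ for $i\in I$. Suppose that $L$ contains exactly $j$ of the centers $o_i$ with $i\in I$; note that $j\le2$. Before we impose $\sum v_i\otimes a_i=0$, the vectors $v_i$ range over a space of dimension $2s+j$. The points $x\in W$ in question form a set of dimension at most $4-j$, because each center on $L$ imposes two conditions on $L$ and frees one plane in a pencil.

If the planes $a_i$ with $i\notin I$ are not all equal, the equation $\sum v_i\otimes a_i=0$ imposes four conditions on the $v_i$. We obtain dimension at most $(4-j)+(2s+j-4)=2s$.

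If they are all equal, it imposes at least two conditions. The common plane contains $s+j$ centers, the line lies in it and contains $j$ centers, and $j$ further planes move in pencils. So $x$ moves in dimension at most $(3-s-j)+(2-j)+j$. We obtain dimension at most $(5-s-j)+(2s+j-2)=s+3$.

Now fix $(x,\eta)$. For $i\notin I$ the vector $u_i$ is determined by $t_i$. For $i\in I$ it lies in the plane $y_i^\perp$. So the data $u$ that admit such a zero form a set of dimension at most
\[
\max(2s,s+3)+s+2(n-s)=2n+\max(s,3)<3n\,.
\]

\smallskip
\emph{Case $|I|=n$.} These zeros are the points of $W$ with $u_i\cdot y_i=0$ for all $i$. The $n$ divisors are general members of base point free linear systems on a fourfold. So there are no such points if $n\ge5$. If $n=4$ they meet transversally in $\int H^4=2$ points, at which all $y_i\cdot y_i$ are nonzero. The four linear forms $u_i\cdot y_i$ are local coordinates there, so both points are nondegenerate critical points of $\sum f_i$.

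\smallskip
It remains to count all the zeros. By Lemma \ref{lem:Sigma lines}, $\Sigma(\sigma_{\mathrm{ang}})=1+\delta$ with
\[
\begin{aligned}
\delta&=-4H+5\alpha+8\beta-13\gamma,&\qquad\delta^2&=16H^2-104\gamma+193\,\pt,\\
\delta^3&=-128\gamma+624\,\pt,&\delta^4&=512\,\pt\,.
\end{aligned}
\]
By Propositions \ref{pro:count} and \ref{pro:mather} and by \eqref{eq:cG}, the number of zeros of $\theta$ is
\[
6-9n+\binom n2+112\binom n3+512\binom n4\,.
\]
This is the stated polynomial. For $n=4$ its value is $936$, and we subtract the two points of the last case.
\end{proof}

\end{document}
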